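\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Sup}{\bigsqcup}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\env}[1]{\lceil #1\rceil}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Convolution Algebras from Sets of Weighted Points:\\
A Short Proof of the Lifting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Dongol, Hayes and Struth have shown that the functions from a
  relational semigroup into a quantale form a quantale under
  convolution, with variants for unital and non-associative
  structures. We derive their theorem from a single identity with a
  one-line proof: taking suprema fibre by fibre turns products of sets
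  of weighted points into convolutions. Each quantale law is then the
  image of an equality of sets that can be read off the hypotheses.
  The same argument proves their lifting theorem for weak quantales.
\end{abstract}

\section{Introduction}

Two formal power series are multiplied in two stages. One first lists
the products of their terms, and then collects the terms that belong to
the same word. The relational convolution
\[
  (f\ast g)\,x=\Sup_{y,z}^{R\,x\,y\,z} f\,y\cdot g\,z
\]
of Dongol, Hayes and Struth~\cite{DHS21} has the same two stages. Here
$f$ and $g$ map a set $X$ into a quantale $Q$, a ternary relation $R$
says when $x$ splits into $y$ and $z$, and terms are collected by a
supremum. Their main theorem~\cite[Theorem~4.8]{DHS21} lifts the
quantale laws from $Q$ to $Q^X$. It extends Rosenthal's result for
powersets~\cite{Ros97} and their own for partial
semigroups~\cite{DHS14}, and it underlies later work on concurrent and
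modal quantales~\cite{CDS20,FJSZ21}.

The original proof is a verification in Isabelle, with separate lemmas
for distributivity, associativity and units. Written proofs of such
results also proceed law by law~\cite{DHS14,CDS20}: they unfold the
convolutions, move products across suprema and regroup. This work
recurs because terms are collected after every multiplication, so that
the next multiplication has to take them apart again. It is natural to
try collecting them only once, at the end.

That is what we do in this article. An uncollected expression is a
subset of $X\times Q$, and for such sets the required laws hold
literally. All reasoning about products of suprema is confined to one
identity, which says that collecting terms is a homomorphism. The idea
comes from the representation of a quantale as a quotient of its own
powerset~\cite{Ros90}, which is the case where $X$ is the trivial
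monoid.

After recalling convolution (Section~\ref{sec:conv}), we prove the
identity (Section~\ref{sec:points}) and deduce the lifting theorem in
full (Section~\ref{sec:lifting}). No outside result is used. Inspecting
the proof yields the second lifting theorem of~\cite{DHS21}, for weak
quantales, and extends it from partial to relational structures
(Section~\ref{sec:weak}). We end by comparing the argument with other
proofs and tracing its ingredients (Section~\ref{sec:remarks}).

\section{Quantales and Relational Convolution}\label{sec:conv}

This section fixes notation, which follows~\cite{DHS21}. We write
$f\,x$ for function application, place the condition on a supremum
above the symbol $\Sup$, and put $0=\Sup\emptyset$.

\begin{defi}
  A \emph{proto-quantale} is a complete lattice $Q$ with a binary
  operation $\cdot$ such that, for all $A,B\subseteq Q$,
  \begin{equation}\label{eq:dist}
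    \Big(\Sup A\Big)\cdot\Big(\Sup B\Big)=\Sup_{a\in A,\,b\in B}a\cdot b.
  \end{equation}
  It is a \emph{quantale} if $\cdot$ is associative, and \emph{unital}
  if $\cdot$ has a two-sided unit $1$.
\end{defi}

Law~\eqref{eq:dist} is equivalent to the usual two distributivity laws.
It follows by applying them in turn, and gives them back when $A$ or
$B$ is a singleton.

From now on, $X$ is a set, $R\subseteq X\times X\times X$ a relation
and $Q$ a proto-quantale. The \emph{convolution algebra} $Q^X$ is the
complete lattice of functions $X\to Q$, with pointwise order, suprema
and infima, and with the multiplication $\ast$ displayed in the
introduction.

\section{Sets of Weighted Points}\label{sec:points}

We now separate the two stages of convolution. A pair
$(x,a)\in X\times Q$ is read as the point $x$ with weight $a$. A set of
such pairs may give a point many weights, or none.

\begin{defi}
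  For $F,G\subseteq X\times Q$, the \emph{product}
  $F\odot G\subseteq X\times Q$ and the \emph{envelope}
  $\env{F}\in Q^X$ are
  \begin{align*}
    F\odot G&=\{(x,a\cdot b)\mid
      \exists y,z.\ R\,x\,y\,z\wedge(y,a)\in F\wedge(z,b)\in G\},\\
    \env{F}\,x&=\Sup\{a\mid (x,a)\in F\}.
  \end{align*}
\end{defi}

We identify each function $f:X\to Q$ with its graph. Then $\env{f}=f$.
Moreover $\env{\bigcup_i F_i}=\Sup_i\env{F_i}$, since the supremum of a
union is the supremum of the suprema of its parts.

\begin{lem}\label{lem:key}
  $\env{F}\ast\env{G}=\env{F\odot G}$ for all $F,G\subseteq X\times Q$.
\end{lem}
\begin{proof}
  For each $x\in X$, by~\eqref{eq:dist},
  \[
    \Sup_{y,z}^{R\,x\,y\,z}\env{F}\,y\cdot\env{G}\,z
    \;=\;\Sup_{y,z}^{R\,x\,y\,z}\ \Sup_{a,b}^{(y,a)\in F,\,(z,b)\in G}a\cdot b
    \;=\;\env{F\odot G}\,x.\qedhere
  \]
\end{proof}

In particular, $f\ast g=\env{f\odot g}$ for functions $f$ and $g$.

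\section{Convolution Algebras over Relational Semigroups}
\label{sec:lifting}

Associativity and units require the following conditions on $R$.

\begin{defi}
  The pair $(X,R)$ is a \emph{relational semigroup} if, for all
  $x,u,v,w\in X$,
  \begin{equation}\label{eq:assoc}
    (\exists y.\ R\,y\,u\,v\wedge R\,x\,y\,w)\ \Leftrightarrow\
    (\exists z.\ R\,z\,v\,w\wedge R\,x\,u\,z).
  \end{equation}
  It is a \emph{relational monoid} with set of units $\xi\subseteq X$
  if also, for all $x,y\in X$,
  \begin{equation}\label{eq:unit}
    (\exists e\in\xi.\ R\,x\,e\,y)\ \Leftrightarrow\ x=y\
    \Leftrightarrow\ (\exists e\in\xi.\ R\,x\,y\,e).
  \end{equation}
\end{defi}

The four implications in~\eqref{eq:unit} are the four unit axioms
of~\cite{DHS21}. When $Q$ is unital, $\id\in Q^X$ denotes the function
with value $1$ on $\xi$ and $0$ elsewhere.

\begin{thm}[Dongol, Hayes and Struth]\label{thm:lifting}\hfill
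  \begin{enumerate}
  \item For any $R$ and any proto-quantale $Q$, the algebra $Q^X$ is a
    proto-quantale.
  \item For a relational semigroup $X$ and a quantale $Q$, it is a
    quantale.
  \item For a relational monoid $X$ and a unital quantale $Q$, it is a
    unital quantale with unit $\id$.
  \end{enumerate}
\end{thm}
\begin{proof}
  In each case we take envelopes in an equality of sets and apply
  Lemma~\ref{lem:key}.
  \begin{enumerate}
  \item Each element of a product arises from one element of each
    factor. Hence
    $(\bigcup_i f_i)\odot(\bigcup_j g_j)=\bigcup_{i,j}f_i\odot g_j$ for
    all families of functions, empty or not. Taking envelopes gives
    $(\Sup_i f_i)\ast(\Sup_j g_j)=\Sup_{i,j}f_i\ast g_j$.
  \item The set $(f\odot g)\odot h$ consists of the pairs
    $(x,\,f\,u\cdot g\,v\cdot h\,w)$ for which the left-hand side
    of~\eqref{eq:assoc} holds, and $f\odot(g\odot h)$ of those for which
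    the right-hand side holds. So these sets are equal. Taking envelopes
    gives $(f\ast g)\ast h=f\ast(g\ast h)$.
  \item Let $E=\xi\times\{1\}$, so that $\env{E}=\id$. The sets
    $E\odot f$, $f$ and $f\odot E$ consist of the pairs $(x,f\,y)$ for
    which the first, second and third condition in~\eqref{eq:unit}
    holds, respectively. So these sets are equal. Taking envelopes gives
    $\id\ast f=f=f\ast\id$.\qedhere
  \end{enumerate}
\end{proof}

The supplements to the theorem in~\cite{DHS21} follow as well. If $Q$
is commutative and $R$ is symmetric in its last two arguments, then
$f\odot g=g\odot f$ and therefore $f\ast g=g\ast f$. If the lattice $Q$
is distributive or boolean, then so is its power $Q^X$.

\section{Convolution Algebras of Weak Quantales}\label{sec:weak}

Models with infinite behaviours violate the law $a\cdot 0=0$. A
\emph{weak} (proto-)quantale is therefore required to
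satisfy~\eqref{eq:dist} only for $B\neq\emptyset$. As~\eqref{eq:dist}
has been used just once, the effect of this change is easy to trace.

\begin{cor}\label{cor:weak}\hfill
  \begin{enumerate}
  \item For any $R$ and any weak proto-quantale $Q$, the algebra $Q^X$
    is a weak proto-quantale.
  \item It is a weak quantale if $Q$ is one and $X$ is a relational
    semigroup in which $\forall x.\,\exists y,z.\ R\,x\,y\,z$, for
    instance a relational monoid.
  \item It has $\id$ as a left unit if $Q$ is unital and $X$ is a
    relational monoid.
  \end{enumerate}
\end{cor}
\begin{proof}
  Call $G\subseteq X\times Q$ \emph{total} if it gives each point at
  least one weight. The proof of Lemma~\ref{lem:key} remains valid when
  the right factor $G$ is total. Functions are total, and the only other
  right factors in the proof of Theorem~\ref{thm:lifting} are
  $\bigcup_j g_j$, $g\odot h$ and $E$. The first is total if the family
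  is nonempty. The second is total under the hypothesis of (b). The
  third occurs only in the right unit law.
\end{proof}

Theorem~9.8 of~\cite{DHS21} concerns partial semigroups and monoids,
where $R\,x\,y\,z$ means that $yz$ is defined and equals $x$. These are
special cases. The associativity axiom of a partial semigroup is
exactly~\eqref{eq:assoc}. In a partial monoid, each element has a left
and a right unit in $\xi$, and distinct members of $\xi$ do not compose.
Suppose that $e\in\xi$ and $ey$ is defined, and choose $e'\in\xi$ with
$e'y=y$. Then $e(e'y)$ and hence $ee'$ are defined, so $e=e'$ and
$ey=y$. Together with its mirror image, this gives~\eqref{eq:unit}.

The two right factors that need not be total, $g\odot h$ and $E$,
account for the two failures observed in~\cite[Section~9]{DHS21}, from
where we adapt the following example.

\begin{exa}
  The chain $0<1<\top$ with $0\cdot a=0$, $1\cdot a=a$ and
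  $\top\cdot a=\top$ is a weak unital quantale.
  \begin{enumerate}
  \item Let $X=\{p,q\}$, where only the product $pp=q$ is defined, and
    let $f$ be constantly $\top$. The set $f\odot f$ gives $p$ no
    weight. Thus $(f\ast(f\ast f))\,q=\top\cdot 0=\top$, whereas
    $((f\ast f)\ast f)\,q=0\cdot\top=0$.
  \item Let $X=\{e,p\}$ be the monoid with unit $e$ and $pp=p$, and let
    $f\,e=\top$ and $f\,p=0$. The set $E$ gives $p$ no weight. Thus
    $(f\ast\id)\,p\ge f\,e\cdot\id\,p=\top\cdot 0=\top$, and
    $f\ast\id\neq f$.\qed
  \end{enumerate}
\end{exa}

\section{Remarks on Other Proofs}\label{sec:remarks}

The simplest earlier proof known to us is the direct calculation. It is
outlined for partial semigroups in~\cite[Theorem~1]{DHS14}, and written
out for interchange laws, which subsume associativity,
in~\cite[Section~3]{CDS20}. It moves a product across a supremum in six
places: once for each distributivity law, once for each bracketing of a
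triple product, and once for each unit law, where $0\cdot a=0=a\cdot 0$
removes the terms outside $\xi$. Up to left-right symmetry, three
different calculations remain.

None of them is hard, but all three are replaced here by the one line of
Lemma~\ref{lem:key}. The price is the two definitions of
Section~\ref{sec:points}. In return, associativity involves no nested
suprema, the unit laws involve no zero terms, and the set equalities
behind both are hypotheses~\eqref{eq:assoc} and~\eqref{eq:unit} as they
stand. The weak case, in which left-right symmetry is lost, needs no
further calculation.

Categorical routes are also available. Convolution is an
order-theoretic form of Day's construction~\cite{Day70}, and $Q^X$ can
be identified with the tensor product $\Pow X\otimes Q$ of
sup-lattices in the sense of Joyal and Tierney~\cite{JT84}. These routes
presuppose either Day's theorem, or the tensor product together with
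the powerset case of the result. Our proof may be seen as an elementary
substitute for the second, in which a cartesian product of sets does the
work of the tensor product.

Its ingredients are known. The operation $\odot$ is the complex product
over $X\times Q$, so the set equalities we have checked are instances of
Rosenthal's powerset lifting~\cite{Ros97}. Weighted points are the fuzzy
points of fuzzy set theory~\cite{PL80}. The envelope applies the
quotient map $\Sup:\Pow Q\to Q$ of~\cite{Ros90} at each point, and
Lemma~\ref{lem:key} is thus a case of the functoriality of convolution
in the algebra of values, which Harding, Walker and Walker prove for
lattices~\cite{HWW18}. Our contribution is the observation that this one
case yields both lifting theorems. We are not aware of an earlier proof
along these lines.

\section{Conclusions}

The convolution algebra $Q^X$ is a homomorphic image of the algebra of
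subsets of $X\times Q$, and the lifting theorem of Dongol, Hayes and
Struth follows from this fact in a few lines. The proof also separates
the hypotheses: distributivity in $Q$ serves only to make the envelope a
homomorphism, while associativity and units serve only to compare sets.
We have not checked the argument with a proof assistant; it would be
interesting to see how far it shortens the existing formalisation.

\end{document}
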